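# A short proof that approximating Subset Sum is equivalent to min-plus convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann and Nakos proved that approximating Subset Sum is subquadratically equivalent to min-plus convolution. We give a short, self-contained proof of both directions. The approximation scheme evaluates one random expression, built from unions and sumsets, up to an equivalence relation that both operations respect. It needs no shrinking targets, no sparsification and no distinction between large and small items. Its logarithmic overhead drops from $\log^8$ to $\log^5$. The converse is a direct reduction that does not pass through Knapsack.

## 1. Introduction

In *Subset Sum* we are given a set $X$ of $n$ positive integers and a target $t$. Write $\Sigma(Y)$ for the sum of $Y$, and let
$$\mathrm{OPT}=\max\{\Sigma(Y): Y\subseteq X,\ \Sigma(Y)\le t\}.$$
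An *approximation scheme* takes $\varepsilon\in(0,1)$ and returns $Y\subseteq X$ with $(1-\varepsilon)\mathrm{OPT}\le\Sigma(Y)\le t$.

In *MinConv* we are given integer arrays $A,B$ of the same length and must compute $C[k]=\min_{i+j=k}(A[i]+B[j])$ for all $k$.

We prove the main result of Bringmann and Nakos [BN21, Theorems 1.1 and 1.3] in the following form.

**Theorem.**

**(a)** Suppose MinConv of length $m$ can be solved in time $T(m)$, and fix $\gamma>0$. There is a randomized algorithm that runs in time
$$O\big(n\log^3(n/\varepsilon)+T(1/\varepsilon)\log^5(n/\varepsilon)\big)$$
and returns $Y\subseteq X$ with $\Sigma(Y)\le t$. With probability at least $1-(\varepsilon/n)^\gamma$,
$$\Sigma(Y)\ge\min\{\mathrm{OPT},(1-\varepsilon)t\}.$$

**(b)** MinConv of length $n$ with entries in $\{1,\dots,M\}$, $M\ge2$, can be solved with $O(n\log M)$ calls to an approximation scheme and $O(n^{3/2}\log M)$ additional time. Each call has $O(\sqrt n)$ items and $1/\varepsilon=O(\sqrt n)$. Hence a scheme running in time $O((n+1/\varepsilon)^{2-\delta})$, where $0<\delta\le1$, solves MinConv in time $O(n^{2-\delta/2}\log M)$.

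### Previous work

Before [BN21], the fastest schemes took time $\tilde O(\min\{n/\varepsilon,\ n+1/\varepsilon^2\})$ [KMPS03].

Bringmann and Nakos prove (a) with time $O((n+T(1/\varepsilon))\log^8(n/\varepsilon))$. They develop an asymmetric notion of approximation in seven preparatory lemmas and two lemmas on computing sumsets. They then combine three algorithms: color coding for large items, a greedy algorithm for tiny items, and a recursive random splitting with shrinking targets, analyzed by Hoeffding's inequality.

For (b), they reduce Knapsack to Subset Sum and cite the reduction from MinConv to Knapsack [CMWW19, KPS17]. In [CMWW19], that reduction passes through three intermediate problems. The resulting bound is $n^{2-\delta/2}\,\mathrm{polylog}(nM)$.

I know of no other proof of this theorem. Chan [Cha26] derandomizes, and Vaughn [Vau26] simplifies, related exact algorithms. Chen, Lian, Mao and Zhang [CLMZ26] approximate the more general Knapsack problem using MinConv, but turn a convolution exponent $\rho$ into the larger exponent $1+\rho/2$. Alman and Vassilevska Williams [AVW26] recently solved MinConv in truly subquadratic time, so (a) now gives a truly subquadratic scheme. We use none of these results.

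### What is new

1. **An equivalence relation replaces the approximation calculus.** Call two sets equivalent if they meet the same intervals of a fixed length below $t$. For nested sets this is essentially the notion of [BN21]. In this symmetric form, everything we need about it follows by translating an interval (Lemma 1).
2. **One hashing rule handles all item sizes.** Item $x$ goes to a random bucket among the first $\lceil t/x\rceil$. Every bucket receives at most one item of a fixed solution in expectation, and the total cost is a harmonic sum. The three algorithms become the single expression (1).
3. **One gadget gives the converse.** It replaces the chain of reductions through Knapsack (Lemma 5).

The remaining ideas are known, and we prove them where they are used:

- Keeping the minimum and maximum of each cell is classical [KMPS03].
- Convolving these values, and packing convolutions by quadratic offsets, are from [BN21].
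- Bucketing followed by color coding [AYZ95] is due to Bringmann [Bri17], who treats each dyadic size class separately.
- Our gadget combines a three-item encoding, as in [CMWW19], with the use of low-order digits in [BN21].
- The search in Section 3 is that of [VW18], adapted to convolution in [CMWW19].

### Conventions

As in [BN21], arithmetic on numbers polynomial in the input parameters takes constant time, $T(m)=\Omega(m)$, and $T(O(m))=O(T(m))$.

We may use negative and infinite array entries. If the finite entries have absolute value at most $U$, replace $\infty$ by $3U+1$ and read outputs above $2U$ as $\infty$. Adding a constant then makes all entries positive. Max-plus convolution is MinConv after negation.

## 2. From Subset Sum to MinConv

Discard all items larger than $t$, and return $\emptyset$ if none remain. Let $N$ be the least power of two with $N\ge1/\varepsilon$, and put
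$$\Delta=t/N,\qquad L=\lceil(\gamma+1)\log_2(n/\varepsilon)\rceil+2 .$$

### 2.1 Windows

In this subsection, all sets are finite sets of nonnegative integers containing $0$. They are stored as lists, with repetitions allowed. Write $A+B=\{a+b:a\in A,\ b\in B\}$.

A *window* is a real interval $[w,w+\Delta]$ with $w+\Delta\le t$. The endpoint $w$ may be negative. Write $A\sim B$ if $A$ and $B$ meet exactly the same windows. This is an equivalence relation.

**Lemma 1.** If $A\sim A'$ and $B\sim B'$, then $A\cup B\sim A'\cup B'$ and $A+B\sim A'+B'$.

*Proof.* The claim for unions is immediate. The set $A+B$ meets a window $W$ exactly when $A$ meets $W-b$ for some $b\in B$, and $W-b$ is again a window. So $A+B\sim A'+B$, and likewise $A'+B\sim A'+B'$. ∎

We now define a cheap substitute $A\oplus B$ for $A+B$. Delete the elements of $A$ and $B$ that exceed $t$, and let $u$ be the largest remaining element of either set. The remaining elements lie in the *cells* $[i\Delta/2,(i+1)\Delta/2)$ for $0\le i<m$, where
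$$m=1+\lfloor 2u/\Delta\rfloor\le 2N+1 .$$
We call $m$ the *length* of the operation.

Let $A^-[i]$ and $A^+[i]$ be the least and greatest elements of $A$ in cell $i$. For an empty cell they are $+\infty$ and $-\infty$, respectively. Define $B^\pm$ in the same way, and compute
$$C^-[k]=\min_{i+j=k}\big(A^-[i]+B^-[j]\big),\qquad C^+[k]=\max_{i+j=k}\big(A^+[i]+B^+[j]\big).$$
Let $A\oplus B$ consist of the finite entries of $C^-$ and $C^+$. It contains $0$ and has at most $4m$ elements. Computing it takes two MinConv instances of length $m$ and $O(|A|+|B|+m)$ further time.

**Lemma 2.** $A\oplus B\subseteq A+B$ and $A\oplus B\sim A+B$.

*Proof.* The inclusion is clear. Suppose $a\in A$, $b\in B$, and $a+b$ lies in a window $W$. Then $a,b\le t$, so neither was deleted. Let $k$ be the sum of their cell indices. Then
$$k\Delta/2\ \le\ C^-[k]\ \le\ a+b\ \le\ C^+[k]\ <\ k\Delta/2+\Delta .$$
If neither $C^-[k]$ nor $C^+[k]$ were in $W$, they would lie on opposite sides of $W$ and differ by more than $\Delta$. So $A\oplus B$ meets $W$. ∎

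### 2.2 One random expression

Independently for each item $x$:

- put $x$ in a uniformly random *bucket* $j\in\{1,\dots,\lceil t/x\rceil\}$;
- in each of $L$ independent *trials*, give $x$ a uniformly random *color* in $\{1,\dots,L^2\}$.

Let $J$ be the set of nonempty buckets. Let $X_{j,r,c}$ be the set of items in bucket $j$ that have color $c$ in trial $r$. With $\sum$ denoting iterated sumsets, define
$$S=\sum_{j\in J}\ \bigcup_{r=1}^{L}\ \sum_{c=1}^{L^2}\big(\{0\}\cup X_{j,r,c}\big).\tag{1}$$
In words: for each bucket, choose a trial and take at most one item of each color. No item can be taken twice, so every element of $S$ is a subset sum of $X$.

**Lemma 3.** $\mathrm{OPT}\in S$ with probability at least $1-(\varepsilon/n)^\gamma$.

*Proof.* Fix $Y\subseteq X$ with $\Sigma(Y)=\mathrm{OPT}\le t$. An item $x$ lands in any given bucket with probability at most $x/t$. Fix $y\in Y$ and condition on its bucket. The probability that at least $L$ other items of $Y$ join it is at most
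$$\sum_{Z\subseteq Y,\ |Z|=L}\ \prod_{x\in Z}\frac xt\ \le\ \frac1{L!}\Big(\sum_{x\in Y}\frac xt\Big)^L\ \le\ \frac1{L!}.$$
So, except with probability $n/L!$, every bucket holds at most $L$ items of $Y$. Fix such an assignment to buckets.

In a given bucket and trial, two items of $Y$ share a color with probability at most $\binom L2/L^2<1/2$. So, except with probability $n2^{-L}$, every bucket has a trial in which its items of $Y$ have distinct colors. Choosing these trials shows that $\Sigma(Y)\in S$.

The total failure probability is at most $n/L!+n2^{-L}\le 3n2^{-L}\le(\varepsilon/n)^\gamma$. ∎

### 2.3 The algorithm

> Evaluate (1) with $\oplus$ in place of $+$, bracketing each iterated sum as a balanced binary tree. Call the result $\tilde S$. Take the largest element of $\tilde S$ that is at most $t$, and trace it back to a subset of $X$.

**Correctness.** By Lemmas 1 and 2 and induction over the expression, $\tilde S\subseteq S$ and $\tilde S\sim S$. Put $w=\min\{\mathrm{OPT},t-\Delta\}$. Then $[w,w+\Delta]$ is a window containing $\mathrm{OPT}$. If $\mathrm{OPT}\in S$, then $\tilde S$ also meets this window. The chosen value is then at least $w\ge\min\{\mathrm{OPT},(1-\varepsilon)t\}$.

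To trace a value back through a union, descend to one child containing it. At a $\oplus$, the value is some $C^\pm[k]$. Scan the at most $m$ pairs with $i+j=k$ to find its two summands, and descend to both children. This selects one trial per bucket, so the items reached are distinct. The time is linear in the size of the stored lists and arrays.

**Total length.** The expression tree has depth $O(\log n+\log L)=O(L)$ and at most $nL^3$ leaves. An item $x$ in bucket $j$ satisfies $j\le\lceil t/x\rceil\le2t/x$, so $x\le2t/j$. As $|J|\le n$, the maxima of all the leaves add up to at most
$$L^3\sum_{j\in J}\frac{2t}{j}\ \le\ 2L^3t\,(1+\ln n)\ =\ O(L^4t).$$
Every number computed at a node is at most the sum of the maxima of the leaves below it. Nodes at the same depth have disjoint sets of leaves. Therefore the lengths $m$ of the $\oplus$ operations at any one depth satisfy
$$\sum(m-1)=O(L^4t/\Delta)=O(L^4N).\tag{2}$$

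Sorting the items into buckets and building the leaves takes $O(nL^3)$ time. Unions are concatenations, and each root-to-leaf path contains only one union. Summing (2) over all depths, the work outside the convolutions is $O(nL^3+L^5N)$.

It remains to bound the cost of many short convolutions in terms of $T(N)$. If $T(m)/m$ is nondecreasing, this is immediate from (2). The next lemma handles every $T$.

**Lemma 4.** Any $q$ MinConv instances of length $m$ reduce, in linear time, to one instance of length $2qm$.

*Proof.* Let the instances be $(A_p,B_p)$ for $0\le p<q$. We may assume that all entries lie in $[0,U]$. Set
$$A[2mp+i]=A_p[i]+Up^2,\qquad B[2mp+i]=B_p[i]+Up^2\qquad(0\le i<m),$$
and set all other entries to $\infty$. For $0\le k\le2m-2$, the finite candidates for output position $4mp+k$ are
$$2Up^2+2Ud^2+A_{p-d}[i]+B_{p+d}[j],\qquad i+j=k,$$
where $d$ is an integer with $0\le p\pm d<q$. Candidates with $d=0$ exist and are at most $2Up^2+2U$. Those with $d\ne0$ are at least that large. So the output is $2Up^2$ plus entry $k$ of the $p$-th convolution. ∎

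Evaluate the tree one depth at a time, from the bottom. An instance of length $1$ is a single addition. By (2), the other instances at that depth have total length $O(L^4N)$. Pad each length to a power of two $m\le4N$, and pack instances of equal length, $4N/m$ at a time, into calls of length $8N$.

For each of the $O(L)$ possible lengths, at most one call is not full. So there are $O(L^4)$ calls per depth and $O(L^5)$ calls in all. The total time is $O(nL^3+L^5\,T(1/\varepsilon))$, which proves (a). ∎

## 3. From MinConv to Subset Sum

Let $A,B$ have length $n$ and entries in $\{1,\dots,M\}$. Let $C$ be their min-plus convolution, and put $s=\lceil\sqrt n\rceil$. Given thresholds $D[k]\in\{1,\dots,2M\}$ for $0\le k\le2n-2$, call $(i,j,k)$ a *hit* if
$$i+j=k\quad\text{and}\quad A[i]+B[j]\le D[k].$$

**Lemma 5.** Let $I,J$ be intervals of at most $s$ indices, and let $K\subseteq I+J$. One call to an approximation scheme, with at most $4s$ items and $1/\varepsilon=1360s$, finds a hit in $I\times J\times K$ or shows that there is none.

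*Proof.* Shift the indices so that $I$ and $J$ start at $0$, shifting $K$ by the sum of the two shifts. Put
$$P=8M,\qquad Q=20sP,\qquad t=17Q,\qquad \varepsilon=\frac{P}{4t}=\frac1{1360s}.$$
For $i\in I$, $j\in J$ and $k\in K$, create the items
$$x_i=4Q+iP+A[i],\qquad y_j=6Q+jP+B[j],\qquad z_k=7Q-kP-D[k].$$
These are distinct positive integers. Each differs from its leading term ($4Q$, $6Q$ or $7Q$) by less than $2sP=Q/10$.

Consider a subset with sum in $[t-P/2,\,t]$. It has at most four items, since $5\cdot3.9>17$. Its leading terms add up to a multiple of $Q$ within $0.4Q+P/2<Q$ of $17Q$, and hence to exactly $17Q$. The only way to write $17$ as a sum of 4s, 6s and 7s is $4+6+7$. So the subset is some $\{x_i,y_j,z_k\}$, and its sum is
$$t+(i+j-k)P+\big(A[i]+B[j]-D[k]\big).\tag{3}$$
The last bracket has absolute value less than $2M=P/4$. Since (3) lies in $[t-P/2,\,t]$, we must have $i+j=k$, and the bracket must be at most $0$. Thus $(i,j,k)$ is a hit.

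Conversely, if a hit exists, then (3) gives $\mathrm{OPT}>t-P/4$. The scheme then returns a subset with sum at most $t$ and at least $\mathrm{OPT}-\varepsilon t>t-P/2$. By the previous paragraph, that subset is a hit. So it suffices to check whether the returned subset is a hit. ∎

*Proof of (b).* We first find all $k$ with $C[k]\le D[k]$. Split $\{0,\dots,n-1\}$ into at most $s$ intervals of at most $s$ indices each. Initially every $k$ is unmarked.

For each ordered pair $(I,J)$ of intervals, apply Lemma 5 with $K$ the set of unmarked elements of $I+J$. If it finds a hit $(i,j,k)$, mark $k$ and repeat. Otherwise move to the next pair. At the end, $k$ is marked exactly when $C[k]\le D[k]$.

Each call marks a new index or finishes a pair. So there are at most $2n+s^2=O(n)$ calls, and each takes $O(s)$ time to prepare.

Now binary search for all the values $C[k]\in\{1,\dots,2M\}$ simultaneously, with $D[k]$ the current midpoint of the $k$-th search. This takes $O(\log M)$ rounds of the procedure above. ∎

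**Variants.** The same reduction covers the other formulations of the converse.

- *Accuracy equal to one over the number of items.* Add items larger than $t$ until there are exactly $1360s$.
- *Randomized schemes.* Hits can be verified, so it suffices to repeat each call $O(\log(nM))$ times.
- *The gap problem of* [BN21], which only distinguishes $\mathrm{OPT}=t$ from $\mathrm{OPT}<(1-\varepsilon)t$. Take $M$ to be a power of two and add the items $1,2,4,\dots,M$. Their subset sums are $0,\dots,P/4-1$. If there is a hit, then $\mathrm{OPT}=t$. If not, then $\mathrm{OPT}<t-P/2+P/4=(1-\varepsilon)t$. The index $k$ of a hit is found by halving $K$, using $O(\log n)$ calls.
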